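\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title{Zero-range processes with rapidly growing rates:\\ Kolmogorov equations and long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study zero-range processes on $\Z^d$ with non-decreasing rates of arbitrary growth. For finite-range jumps on $\Z$, the forward and backward equations hold at all times, from every configuration of finite density. For centred, non-degenerate finite-range jumps in dimension $d\ge2$ the forward equation holds at all positive times, but the backward equation can fail, even for simple random walk and exponentially bounded rates. For an arbitrary jump law we identify the largest state space that serves for all rates and prove conservation of mass. We also determine the jump laws for which this space contains every configuration of finite density.
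\end{abstract}

\section{Introduction}

In the zero-range process of Spitzer \cite{S}, a site $x$ holding $n$ particles emits one at rate $g(n)$, and the particle lands at $y$ with probability $p(x,y)$. The classical constructions of the infinite system \cite{H,L,A} allow at most linear growth of $g$. Bal\'azs, Rassoul-Agha, Sepp\"al\"ainen and Sethuraman \cite{BRSS} treated exponentially bounded rates for totally asymmetric nearest neighbour jumps on $\Z$. They obtained the backward equation up to a time that depends on the initial state.

Andjel, Armend\'ariz and Jara \cite{AAJ} constructed the process for all non-decreasing rates in two cases: translation invariant initial laws, and nearest neighbour jumps on $\Z$ from a configuration of finite density. In the second case they solved the martingale problem when the walk has a drift or $g$ is exponentially bounded, and proved the forward equation under the exponential bound. For deterministic configurations of finite density in higher dimensions they require polynomial bounds on $g$. Their paper closes with three problems. Is mass conserved under translation invariant initial laws? Does finite density always prevent explosion? For nearest neighbour jumps on $\Z$, does the integrated forward equation hold for all rates, and the backward equation for exponentially bounded rates?

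We answer these questions. The third has a positive answer in a strong form: both Kolmogorov equations hold in differential form, for all rates and all finite-range jumps on $\Z$. For the backward equation, the restriction to $d=1$ is necessary. The first question has a positive answer for every jump law. The answer to the second depends on the jump law, and we give a necessary and sufficient condition.

Several ingredients come from other subjects. The averaging rule in \S\ref{sec:finite} is the rule by which delays propagate in the perturbation analysis of queueing networks \cite{HC}. We also use the divisible sandpile \cite{LP} and internal diffusion limited aggregation \cite{DF,LBG}. Sites that emit no particles are used to confine second class particles in \cite{BRSS}.

\section{Notation and results}

Let $X=\N_0^{\Z^d}$ and let $X_f$ be the set of finite configurations. We write $\eta(A)=\sum_{x\in A}\eta(x)$ and $\|\eta\|=\eta(\Z^d)$. Let $|x|$ be the supremum norm, $B_r=\{x:|x|\le r\}$ and $\eta^n=\eta\one_{B_n}$. The jump law is translation invariant, $p(x,y)=p(y-x)$, and after a change of time scale we may assume $p(0)=0$. The rates always satisfy
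\begin{equation}\label{rates}
0=g(0)<g(1)\le g(2)\le\cdots,\qquad \lim_n g(n)=\infty .
\end{equation}
With $\eta^{x,y}=\eta-\delta_x+\delta_y$, the generator is
\[
Lf=\sum_x L_xf,\qquad L_xf(\eta)=g(\eta(x))\sum_y p(x,y)\big(f(\eta^{x,y})-f(\eta)\big).
\]
The sum over $y$ is always performed first, and $Lf(\eta)$ is defined when the sum over $x$ converges absolutely.

We use the graphical representation, as in \cite{AAJ}. Each site $x$ carries a unit Poisson process of atoms $(h,t)\in(0,\infty)^2$, marked with independent displacements of law $p$. An atom causes a jump from $x$ if its height satisfies $h\le g(\eta_{t-}(x))$. The construction is attractive: it preserves the order of configurations, and an atom used by the smaller one is used by the larger. Let $J^n_t(x)$ be the number of jumps from $x$ during $[0,t]$ in the process started from $\eta^n$. The process started from $\eta\in X$ is defined by the increasing limits
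\[
\eta_t(x)=\lim_n\eta^n_t(x),\qquad J_t(x)=\lim_nJ^n_t(x).
\]
Any sequence in $X_f$ increasing to $\eta$ gives the same limits. Put $S(t)f(\eta)=E^\eta f(\eta_t)$. The forward and backward equations are, respectively,
\begin{align}
\frac d{dt}S(t)f(\eta)&=S(t)Lf(\eta),\label{forward}\\
\frac d{dt}S(t)f(\eta)&=LS(t)f(\eta).\label{backward}
\end{align}
The process solves the martingale problem if $f(\eta_t)-\int_0^tLf(\eta_s)ds$ is a martingale for every bounded local $f$.

The product measures $\mu_\phi$, $\phi>0$, with marginals proportional to $\phi^k/(g(1)\cdots g(k))$, are invariant for this process, whatever $p$ \cite[Theorem 2.1]{AAJ}. Their marginals have exponential moments and tend to infinity in probability as $\phi\to\infty$. For $\xi\sim\mu_\phi$ and $F\ge0$,
\begin{equation}\label{palm}
E[g(\xi(x))F(\xi-\delta_x)]=\phi\, EF(\xi).
\end{equation}

Our first two results concern the configurations of finite density,
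\[
Y=\{\eta\in X:\ \limsup_n n^{-d}\eta(B_n)<\infty\}.
\]

\begin{theorem}\label{t:kolm}\textbf{Kolmogorov equations}\\
Let $p$ have finite range. If $d\ge2$, assume that $p$ has mean zero and that its support spans $\R^d$. Let $g$ be as in \eqref{rates}, $\eta\in Y$, and $f$ bounded and local. Then $(\eta_t)$ is a Markov process on $Y$ that solves the martingale problem, and the following hold.
\begin{itemize}
\item[i)] The map $t\mapsto S(t)f(\eta)$ is $C^1$ on $(0,\infty)$. For all $t>0$, \eqref{forward} holds and $LS(t)f(\eta)$ is defined.
\item[ii)] If $d=1$, this map is $C^1$ on $[0,\infty)$, and both \eqref{forward} and \eqref{backward} hold for all $t\ge0$.
\item[iii)] If $d\ge2$ and $g(\eta(x))$ is bounded by a polynomial in $|x|$, then \eqref{backward} holds for all $t>0$.
\end{itemize}
\end{theorem}

Item iii) covers all of $Y$ when $g$ grows polynomially. For arbitrary $g$ it covers bounded configurations and $\mu_\phi$-almost every configuration. Its hypothesis cannot be dropped.

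\begin{theorem}\label{t:fail}\textbf{Failure of the backward equation}\\
Let $d\ge2$ and let $p$ be the simple random walk. There are rates as in \eqref{rates} with $g(n)\le e^{Cn}$, a configuration $\eta\in Y$, a bounded local $f$ and $T>0$ such that
\[
\int_0^T\sum_x|L_xS(t)f(\eta)|\,dt<S(T)f(\eta)-f(\eta).
\]
In particular, \eqref{backward} fails on a set of times of positive measure.
\end{theorem}

We now remove all assumptions on $p$. For a finite set $D$, let $G_D(x,z)$ be the expected number of visits to $z$ of the discrete time $p$-walk started at $x$ and killed on leaving $D$. Define
\[
\rho_z(\eta)=\sup_{D\ni z}\frac{\sum_x\eta(x)G_D(x,z)}{\sum_xG_D(x,z)},\qquad
Y_p=\{\eta\in X:\ \rho_z(\eta)<\infty\text{ for all }z\}.
\]

\begin{theorem}\label{t:space}\textbf{Arbitrary jump laws}
\begin{itemize}
\item[i)] Let $\eta\in Y_p$. For every $g$ as in \eqref{rates}, $J_t(z)$ has finite moments of all orders, and $(\eta_t)$ is a Markov process on $Y_p$ that solves the martingale problem. Moreover $S(t)f(\eta)=f(\eta)+\int_0^tS(s)Lf(\eta)ds$ for bounded local $f$.
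\item[ii)] Let $\eta\notin Y_p$. There are $g$ as in \eqref{rates} and $z$ such that $J_t(z)=\infty$ a.s.\ for all $t>0$. If $p$ is irreducible, then also $\eta_t(x)=\infty$ a.s.\ for all $x$ and $t>0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:mass}\textbf{Mass conservation}\\
Let $\mu$ be translation invariant with finite mean $\rho$. For every $p$ and $g$, $\mu(Y_p)=1$ and $E^\mu\eta_t(0)=\rho$ for all $t$.
\end{corollary}

By Theorem \ref{t:space}, finite density prevents explosion for all rates exactly when $Y\subset Y_p$. Let $A_k=\{x:2^k\le|x|<2^{k+1}\}$, and for $0<\epsilon\le1/4$ let
\[
\beta_k(\epsilon)=\max_{x\in A_k}P^0\big(\text{the first position of the walk outside }B_{\epsilon2^k}\text{ is }x\big).
\]

\begin{theorem}\label{t:class}\textbf{Finite density}\\
If $d=1$, then $Y\subset Y_p$ if and only if $p$ has either a finite non-zero mean, or mean zero and finite variance. If $d\ge2$, then $Y\subset Y_p$ if and only if $p$ has mean zero and finite variance, its support spans $\R^d$, and
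\begin{equation}\label{tail}
\sum_k2^{kd}\beta_k(\epsilon)<\infty\quad\text{for some }\epsilon\in(0,1/4].
\end{equation}
Condition \eqref{tail} holds whenever $\sum_x|x|^2\max_{|y|\ge|x|}p(y)<\infty$.
\end{theorem}

Thus the mean zero and spanning assumptions of Theorem \ref{t:kolm} are necessary. For a symmetric law with $p(x)\asymp|x|^{-d-\alpha}$, finite density suffices for all rates if and only if $\alpha>2$.

In \S\ref{sec:finite} we prove a commutation identity for finite systems. Theorem \ref{t:space} and Corollary \ref{c:mass} are proved in \S\ref{sec:space}, Theorem \ref{t:class} in \S\ref{sec:class}, Theorem \ref{t:kolm} in \S\ref{sec:kolm}, and Theorem \ref{t:fail} in \S\ref{sec:fail}. Some open problems are listed in \S\ref{sec:open}. The constants $c,C$ may change from line to line.

\section{Finite configurations}\label{sec:finite}

Let $(Z_k)$ be the $p$-walk. If $p$ is not carried by an affine hyperplane, then \cite{E}
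\begin{equation}\label{conc}
\max_yP(Z_k=y)\le Ck^{-d/2}.
\end{equation}
Apply the one-dimensional bound to a coordinate of the walk, the case of a point mass being trivial. It follows that, for every $p$, the walk leaves any set of $r$ sites within $Cr^2$ steps with probability at least $1/2$. Hence the time $\tau_r$ needed to visit $r+1$ distinct sites satisfies
\begin{equation}\label{range}
\|\tau_r\|_q\le C_qr^3,\qquad q\ge1.
\end{equation}

Fix a site $z$ and add to the process a counter $j\in\N_0$ of the jumps from $z$. We consider functions $F(\eta,j)$ on $X_f\times\N_0$ that grow at most polynomially in $j$, uniformly over configurations of a given mass. Let $T_xF(\eta,j)=F(\eta,j+\one_{x=z})$. Suppressing $j$, we extend $L_x$, and with it $L$ and $S(t)$, by
\[
L_xF(\eta)=g(\eta(x))\,b_xF(\eta-\delta_x),\qquad b_xF(\zeta)=\sum_yp(x,y)T_xF(\zeta+\delta_y)-F(\zeta+\delta_x).
\]

Put $\Delta(k)=g(k+1)-g(k)$. We let a field $v:\Z^d\to[0,1]$ evolve along the trajectory. When a particle jumps from $x$ to a site $y$ that held $k$ particles, $v(y)$ is replaced by
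\begin{equation}\label{avg}
\frac{g(k)v(y)+\Delta(k)v(x)}{g(k+1)},
\end{equation}
and the other values do not change. Let $V_t(x,y)$ be the value of $v_t(y)$ when $v_0=\delta_x$. Since \eqref{avg} is a convex combination, $V_t\ge0$ and $\sum_xV_t(x,y)=1$.

\begin{lemma}\label{l:comm}\textbf{Commutation}\\
For $\eta\in X_f$,
\begin{equation}\label{comm}
L_xS(t)F(\eta)=E^\eta\sum_yV_t(x,y)L_yF(\eta_t).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:comm}]
Write $h_x=b_xF$. From $LF(\zeta+\delta_y)=L[F(\cdot+\delta_y)](\zeta)+\Delta(\zeta(y))h_y(\zeta)$ we get
\begin{equation}\label{bL}
b_wLF(\zeta)=Lh_w(\zeta)+\sum_yp(w,y)\Delta(\zeta(y))T_wh_y(\zeta)-\Delta(\zeta(w))h_w(\zeta).
\end{equation}
Let $\mathcal AF(\eta,v)=\sum_wv(w)L_wF(\eta)$. By \eqref{avg}, a jump from $x$ to $y$ turns $\mathcal AF$ into
\[
\begin{split}
&\sum_{w\ne x}v(w)g(\eta(w))T_xh_w(\eta^{x,y}-\delta_w)\\
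&\qquad+v(x)\Big[g(\eta(x)-1)T_xh_x(\eta^{x,y}-\delta_x)+\Delta(\eta(y))T_xh_y(\eta-\delta_x)\Big].
\end{split}
\]
Subtract $\mathcal AF$, multiply by $g(\eta(x))p(x,y)$, and sum over $x$ and $y$. We collect the coefficient of $v(w)g(\eta(w))$, with $\zeta=\eta-\delta_w$. The terms $x\ne w$ contribute $\sum_{x\ne w}L_xh_w(\zeta)$. The terms $x=w$ contribute $L_wh_w(\zeta)$ and the last two terms of \eqref{bL}. So the generator of $(\eta_t,j_t,v_t)$ maps $\mathcal AF$ to $\mathcal ALF$. The total jump rate is bounded, so we may exponentiate: the semigroup maps $\mathcal AF$ to $\mathcal AS(t)F$. Now take $v_0=\delta_x$.
\end{proof}

A \emph{forced jump} from an occupied site $x$ moves one particle according to $p(x,\cdot)$. In a sequence of forced jumps, the departure sites may depend on the past and on independent randomness. Call $W(\eta,j)\ge0$ \emph{admissible} if it has the growth specified above, is increasing in both variables, and satisfies $L_xW\ge0$ for all $x$.

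\begin{corollary}\label{c:force}
If $W$ is admissible, so is $S(t)W$. If an a.s.\ finite sequence of forced jumps turns $\eta\in X_f$ into $\zeta$, and the number $U$ of these jumps made from $z$ has all moments, then $W(\eta,0)\le EW(\zeta,U)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{c:force}]
The first claim follows from attractiveness and \eqref{comm}. Along the forced jumps $W$ is a submartingale dominated by a polynomial in $U$, which gives the second.
\end{proof}

\section{Construction for arbitrary jump laws}\label{sec:space}

We will use forced jumps to push the initial configuration below a sample of $\mu_\phi$. This is done in two stages. The first bounds the mean occupation numbers, and the second removes the fluctuations.

\subsection{The divisible sandpile}

Write $uP(y)=\sum_xu(x)p(x,y)$ and $P\psi(x)=\sum_yp(x,y)\psi(y)$. For $K\ge1$, let $u^K_\eta$ be the increasing limit of
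\[
u_0=0,\qquad u_{k+1}=(\eta+u_kP-K)^+ .
\]
This is the odometer of the divisible sandpile with capacity $K$. It is also the increasing limit of $u^K_{\eta^n}$. When the iterates are finite, $u_k\ge u_{k-1}$ gives
\begin{equation}\label{full}
\eta+u_kP-u_k\ge K\one\{u_k>0\}.
\end{equation}
Let $\Psi_z$ be the set of finitely supported $\psi\ge0$ with $\psi-P\psi\le\delta_z$. It contains every $G_D(\cdot,z)$. The next formula is a form of the optimal stopping representation of the odometer, see \cite{BPS}.

\begin{lemma}\label{l:sand}
We have
\begin{equation}\label{dual}
u^K_\eta(z)=\sup_{\psi\in\Psi_z}\sum_x(\eta(x)-K)\psi(x)=\sup_D\sum_x(\eta(x)-K)G_D(x,z).
\end{equation}
Hence $\rho_z(\eta)\le K+u^K_\eta(z)$, and $u_\eta^K(z)=0$ if and only if $\rho_z(\eta)\le K$. For $\eta\in X_f$, $u^K_\eta$ has finite support. For $q\ge1$, the function $(j+u_\eta^K(z))^q$ is admissible.
\end{lemma}

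\begin{proof}[Proof of Lemma \ref{l:sand}]
By monotone convergence we may take $\eta\in X_f$. Summing \eqref{full} shows that the support $D_*$ of $u=u^K_\eta$ has at most $\|\eta\|/K$ sites. For large $k$ the recursion is linear on $D_*$, so $u=(\eta-K)G_{D_*}\le C\|\eta\|^3$. Conversely, for $\psi\in\Psi_z$,
\[
\sum(\eta-K)\psi\le\sum(u-uP)\psi=\sum u\,(\psi-P\psi)\le u(z).
\]
This proves \eqref{dual}. The claims on $\rho_z$ follow, since $\sum_xG_D(x,z)\ge1$ for $z\in D$. Finally, a forced jump from $x$ changes $j+\sum(\eta-K)\psi$ on average by $\one_{x=z}+P\psi(x)-\psi(x)\ge0$. The supremum over $\psi$ inherits this property, and so does its $q$-th power.
\end{proof}

\subsection{Aggregation}

Given a capacity at each site, to \emph{aggregate} a finite configuration is to force jumps from the sites above capacity until none remain. The joint law of the final configuration and the numbers of jumps from each site does not depend on the order of the jumps \cite{DF}. In particular, both are stochastically increasing in the initial configuration. We may also release the particles one at a time, each walking until it finds a site that is not full.

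A \emph{geometric field} with parameter $\theta\in(0,1)$ is an i.i.d.\ field with $P(\sigma(x)\ge k)=\theta^k$. Its mean is $a=\theta/(1-\theta)$. Any law on $\N_0$ with an atom at $0$ and an exponential moment is stochastically dominated by a geometric law.

Tail bounds for the closely related parking process with simple random walks are proved in \cite{DLS}; see also \cite{BP}. We need an estimate that holds for every $p$.

\begin{lemma}\label{l:agg}
Let $\sigma$ be a geometric field with mean $a$, and aggregate $\sigma^n$ with a constant integer capacity $\kappa\ge2a$. The number $U$ of jumps from $z$ satisfies $\sup_{n,z}EU^q<\infty$ for all $q$.
\end{lemma}

The proof uses two standard inequalities, valid for $m\ge1$. Martingale differences $e_i$ satisfy \cite[Theorem 21.1]{B}
\begin{equation}\label{ros}
E\Big|\sum e_i\Big|^{2m}\le C_mE\Big(\sum E[e_i^2|\mathcal F_{i-1}]\Big)^m+C_m\sum E|e_i|^{2m}.
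\end{equation}
The Garsia--Neveu lemma \cite[VI.99]{DM} states that, for adapted $a_i\ge0$,
\begin{equation}\label{GN}
E\Big[\sum_{i\ge k}a_i\Big|\mathcal F_k\Big]\le E[\Xi|\mathcal F_k]\text{ for all }k\quad\Longrightarrow\quad\Big\|\sum a_i\Big\|_m\le m\|\Xi\|_m .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:agg}]
We first aggregate a geometric field on the torus $(\Z/\ell\Z)^d$, discarding any particle that can only reach full sites. No constant will depend on $\ell$. Let $N$ be the final configuration and $F$ the set of full sites. Their laws are translation invariant, so $EN(y)\le a$. Let $h(x,y)$ be the probability, given $F$, that the first position outside $F$ of a walk from $x$ is $y$. Put
\[
w(y)=\sum_xh(x,y),\qquad b(r)=\max_{|\Lambda|=r}P(\Lambda\subset F),
\]
with $b(r)=0$ for $r>\ell^d$. We claim that for integers $r$ and real $m\ge1$,
\begin{align}
E(w(0)-r)^+&\le b(r),&r&\ge0,\label{w1}\\
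b(r)&\le C_m\big(1+Ew(0)^m\big)r^{-m},&r&\ge1.\label{w2}
\end{align}

Walks that visit at most $r$ distinct sites, up to and including their exit from $F$, contribute at most
\[
\sum_xP^x(y\text{ is among the first $r$ distinct sites visited})\le r
\]
to $w(y)$. By translation invariance, the mean contribution of the other walks is at most the probability that an independent walk from $0$ has its first $r$ distinct sites in $F$. This proves \eqref{w1}. In particular $Ew(0)\le1$.

For \eqref{w2}, fix $\Lambda$ with $|\Lambda|=r$ and release the particles site by site, in an order $x_1,x_2,\dots$. Let $\mathcal F_i$ be the history of the releases from $x_1,\dots,x_i$, and $\zeta_i$ the resulting configuration. Let $H_i(\zeta)$ be the expected final mass in $\Lambda$ when the particles of $x_{i+1},x_{i+2},\dots$ are added to $\zeta$. The martingale $E[N(\Lambda)|\mathcal F_i]=H_i(\zeta_i)$ has increments $Q_i-E[Q_i|\mathcal F_{i-1}]$, where
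\[
Q_i=H_i(\zeta_i)-H_i(\zeta_{i-1})=\sum_{0\le k<\sigma(x_i)}d_k .
\]
Here $d_k$ is the change in $H_i$ caused by a $(k+1)$-th particle from $x_i$. We define it for all $k$, independently of $\sigma(x_i)$. Letting this particle move last shows that
\[
0\le d_k\le1,\qquad E[d_k|\mathcal F_{i-1}]=E[h(x_i,\Lambda)\,|\,\mathcal F_{i-1},\,\sigma(x_i)=k].
\]
For $s\ge1$, telescoping gives $Q_i^s\le s\sum_{k<\sigma(x_i)}d_k(\sigma(x_i)-k)^{s-1}$. For the geometric law, $E[(\sigma(x_i)-k)^{s-1};\sigma(x_i)>k]$ is a constant multiple of $P(\sigma(x_i)=k)$. Therefore
\[
E[Q_i^s|\mathcal F_{i-1}]\le C_sE[h(x_i,\Lambda)|\mathcal F_{i-1}].
\]
Now apply \eqref{ros}, and then \eqref{GN} with $\Xi=\sum_ih(x_i,\Lambda)=\sum_{y\in\Lambda}w(y)$. We obtain
\[
E|N(\Lambda)-EN(\Lambda)|^{2m}\le C_m\big(r^mEw(0)^m+r\big).
\]
On $\{\Lambda\subset F\}$ the deviation is at least $(\kappa-a)r\ge r/2$, and \eqref{w2} follows.

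If $Ew(0)^m$ is bounded in $\ell$, then by \eqref{w1} and \eqref{w2} so is
\[
Ew(0)^{m+1/2}=C_m\int_0^\infty r^{m-3/2}E(w(0)-r)^+dr.
\]
Starting from $m=1$, we conclude that $b(r)\le C_mr^{-m}$ for every $m$.

We return to $\Z^d$, and now let $F$ be the final set of full sites for $\sigma^n$. Its aggregation takes finitely many steps. With probability tending to one as $\ell\to\infty$, it can therefore be realized as the first part of the aggregation on the torus. Thus $P(\Lambda\subset F)\le C_m|\Lambda|^{-m}$, uniformly in $n$. Let
\[
\Xi=\sum_xG_F(x,z)=\sum_{k\ge0}P\big(\text{the reversed walk from $z$ is in $F$ at times }0,\dots,k\,\big|\,F\big).
\]
By \eqref{range}, the probability that a walk visits at most $k^{1/4}$ sites in $k$ steps decays faster than any power of $k$. So does the mean of the $k$-th term above. Since the terms lie in $[0,1]$, all moments of $\Xi$ are bounded uniformly in $n$ and $z$.

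Finally, run the aggregation site by site and one operation at a time, tossing a $\theta$-coin to decide whether the current site releases another particle. Condition on the history up to any given operation. The particles still to be released from $x$ make on average
\[
\sum_{k\ge0}\theta^{k+1}EG_{F_k}(x,z)=a\sum_{k\ge0}(1-\theta)\theta^kEG_{F_k}(x,z)\le aEG_F(x,z)
\]
jumps from $z$, where $F_k$ is the full set after $k$ further releases from $x$. The particle currently walking makes on average at most $E\Xi$ such jumps. All these expectations are conditional, so \eqref{GN} gives $\|U\|_q\le q(1+a)\|\Xi\|_q$.
\end{proof}

\begin{lemma}\label{l:below}
For each $\theta\in(0,1)$ there is $\phi$ with the following property. Let $\zeta\in X_f$ be random and stochastically dominated by a geometric field with parameter $\theta$, and let $\xi\sim\mu_\phi$ be independent of $\zeta$. Then an a.s.\ finite sequence of forced jumps turns $\zeta$ into a configuration bounded by $\xi/2$. The moments of the number of jumps from $z$ are bounded uniformly in $z$ and in the law of $\zeta$.
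\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:below}]
Let $\kappa$ be an integer at least twice the mean of the geometric law with parameter $\sqrt\theta$. Choose $\phi$ so large that $\epsilon=P(\xi(0)<2\kappa)$ satisfies $\theta(1+\epsilon\theta^{-\kappa})\le\sqrt\theta$. Aggregate $\zeta$ with capacities $\kappa\one\{\xi\ge2\kappa\}$. This terminates, since a walk a.s.\ meets infinitely many sites of positive capacity. It amounts to aggregating $\zeta+\kappa\one\{\xi<2\kappa\}$ with constant capacity $\kappa$. That configuration is dominated by an i.i.d.\ field whose tails are at most $\theta^k+\epsilon\theta^{k-\kappa}\le\theta^{k/2}$, $k\ge1$. The bound follows from Lemma \ref{l:agg} and monotonicity.
\end{proof}

\subsection{Non-explosion and mass conservation}

\begin{proposition}\label{p:main}
For each $K\ge1$ there is $K'$ such that, for all $q\ge1$ and $T>0$,
\[
\sup\Big\{E^\eta\big(J_t(z)+u^{K'}_{\eta_t}(z)\big)^q:\ t\le T,\ z\in\Z^d,\ \rho_z(\eta)\le K\Big\}<\infty .
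\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:main}]
We first show by induction on the integer $q$ that $E^{\mu_\phi}J_t(z)^q<\infty$ for all $\phi$. For $q=1$ the mean is $\phi t$. Assume the claim for $q$. Lemma \ref{l:below} and Corollary \ref{c:force}, applied to $S(t)[j^q]$, show that $J_t(z)$ also has a finite $q$-th moment when the process starts from a geometric field. Since $J^{q+1}\le(q+1)\sum_{i\le J}i^q$, the Markov property at the jump times gives, for $\zeta\in X_f$,
\[
E^\zeta J_t(z)^{q+1}\le(q+1)\int_0^tE^\zeta\Phi(\zeta_s)ds,\qquad
\Phi(\zeta)=g(\zeta(z))\sum_yp(z,y)E^{\zeta^{z,y}}(1+J_t(z))^q.
\]
The function $\Phi$ is increasing. By invariance and \eqref{palm}, with $\xi\sim\mu_\phi$,
\[
E^{\mu_\phi}J_t(z)^{q+1}\le(q+1)t\phi\sum_yp(z,y)E\,E^{\xi+\delta_y}(1+J_t(z))^q .
\]
Dominate $\xi$ by a geometric field $\sigma$ with parameter $\theta$. The law of $\sigma+\delta_y$ is that of $\sigma$ given $\sigma(y)\ge1$, so each expectation on the right is at most $\theta^{-1}E\,E^\sigma(1+J_t(z))^q<\infty$. This completes the induction.

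Next, aggregate $\sigma^n$ with a capacity $K'$ as in Lemma \ref{l:agg}. The odometer $u^{K'}$ of the final configuration vanishes, so Corollary \ref{c:force} gives $Eu^{K'}_{\sigma^n}(z)^q\le EU^q$. Hence for each $\phi$ there is $K'$ such that
\begin{equation}\label{eq:equil}
\sup_{t\le T}E^{\mu_\phi}\big(J_t(z)+u^{K'}_{\xi_t}(z)\big)^q<\infty\quad\text{for all }q,T.
\end{equation}

Now let $\rho_z(\eta)\le K$. By monotone convergence we may assume $\eta\in X_f$. Let $\pi(x)$ be independent Poisson variables with means $2\eta(x)$, and put $\pi'=(\eta-\pi)^+$. Then $\eta\le\pi+\pi'$, and for $k\ge1$,
\[
P(\pi'(x)\ge k)\le e^{-k}Ee^{\eta(x)-\pi(x)}=e^{-k}e^{\eta(x)(2/e-1)}\le e^{-k}.
\]
Let $u=u^K_\eta$ and $m=\eta+uP$, so that $u=(m-K)^+$ and $u(z)=0$. Move the particles of $\pi$ independently. At each visit to $x$, including the initial one, a particle is forced to jump with probability $u(x)/m(x)$, and otherwise it stops. Every particle stops, because $u$ has finite support, and none jumps from $z$. The mean number of visits to $x$ is at most $2m(x)$, by the equation $m=\eta+uP$. So the stopped particles form a Poisson field with intensity at most $2(m-u)\le2K$.

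This field and $\pi'$ are each dominated by a geometric field whose parameter depends only on $K$. Apply Lemma \ref{l:below} to them one after the other, with the same $\xi$, each time ignoring the particles of the other. Altogether we have turned $\pi+\pi'$ into a configuration $\zeta\le\xi$, and the number $U$ of jumps from $z$ has bounded moments. With $W=(j+u^{K'}_\eta(z))^q$, Corollary \ref{c:force} gives
\[
S(t)W(\eta,0)\le E\,S(t)W(\zeta,U)\le2^qEU^q+2^qE^{\mu_\phi}\big(J_t(z)+u^{K'}_{\xi_t}(z)\big)^q .
\]
The proposition follows from \eqref{eq:equil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:space}]
i) By Proposition \ref{p:main} and Lemma \ref{l:sand}, $J_t(z)$ and $\rho_z(\eta_t)\ge\eta_t(z)$ have all moments. Thus $\eta_t\in Y_p$ a.s., and the number $J_t(z)+\eta_t(z)-\eta(z)$ of arrivals at $z$ is integrable. In particular, on a bounded time interval $\eta^n_\cdot(z)=\eta_\cdot(z)$ for all large $n$.

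For the Markov property we argue as in \cite[Theorem 2.2]{AAJ}. We have $\eta^n_s\le(\eta_s)^k$ for $k$ large, and $(\eta_s)^k\le\eta^n_s$ for $n$ large. By attractiveness, $\eta_t$ is obtained by running the construction from $\eta_s$ with the atoms of $(s,t]$.

If $f$ depends only on the sites of a finite set $A$, then
\[
\sum_x|L_xf(\eta^n_s)|\le2\|f\|_\infty\sum_xg(\eta_s(x))\big(\one_A(x)+p(x,A)\big).
\]
The integral of the last sum over $[0,t]$ has the same mean as the number of departures from and arrivals in $A$. By dominated convergence, the Dynkin martingales of the finite systems converge in $L^1$. This gives the martingale property and the integrated equation.

ii) We adapt the counting argument of \cite{LBG}. Let $\rho_z(\eta)=\infty$. For each integer $K\ge1$ choose $D\ni z$ such that
\[
m:=\sum\eta h\ge K^2\sum h\ge K^2,\qquad h=G_D(\cdot,z)/G_D(z,z).
\]
Note that $h(x)$ is the probability of hitting $z$ before leaving $D$. Consider the smaller process $\zeta_s$, started from $\eta\one_D$, in which particles are removed on leaving $D$. Let each particle follow its own independent walk. The expected total number of jumps, $n_K$, does not depend on $g$. Choose $g$ with $g(K+1)\ge Kn_K\eta(D)$ for all $K$. Then
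\[
\int_0^\infty P(\max\zeta_s>K)ds\le\frac1{K\eta(D)},
\]
so for some $s\le1/K$ we have $E\sum\zeta_sh\le K\sum h+1\le2m/K$. The number of particles whose walk hits $z$ before leaving $D$ has mean $m$ and variance at most $m$. The expected number of them that have not jumped from $z$ by time $s$ is at most $E\sum\zeta_sh$. Therefore
\[
P\big(J_{1/K}(z)<m/4\big)\le4/m+8/K,
\]
and $J_t(z)=\infty$ a.s.\ for all $t>0$.

If $p(z,y)>0$, then $y$ receives infinitely many particles in every interval $[0,t]$. It also emits infinitely many, since otherwise its occupation would be infinite and all its atoms would be used. If $p$ is irreducible, this extends to every site. A site can pass from $k$ to $k-1$ particles only at an atom of height at most $g(k)$. Hence $\eta_s(y)\to\infty$ in probability as $s\downarrow0$, for every $y$. The Markov property of the finite systems now gives $P(\eta_t(x)\ge k)\ge P^\zeta(\zeta_t(x)\ge k)$ for every $\zeta\in X_f$. By invariance, this probability is at least $\mu_\phi(\xi(x)\ge k)$, which tends to $1$ as $\phi\to\infty$.
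\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mass}]
Under $\mu$ the fields $u_k$ are stationary and integrable. Taking expectations in \eqref{full} gives $\mu(\rho_0>K)\le\rho/K$, so $\mu(Y_p)=1$. Start the process from $\eta\wedge K$, with $\eta\sim\mu$. Then $EJ_t(x)$ is finite by Proposition \ref{p:main} and does not depend on $x$. The mean number of arrivals at $0$ is $\sum_xp(x,0)EJ_t(x)=EJ_t(0)$, so the mean occupation is conserved. Let $K\to\infty$ and use monotone convergence.
\end{proof}

\section{Configurations of finite density}\label{sec:class}

Let $Z$ have law $p$, and let $\mathcal T(r)$ be the mean exit time from $B_r$ of the walk started at $0$. The probability of exiting $B_r$ at $x$ is $\sum_yG_{B_r}(0,y)p(y,x)$. In particular $\beta_k(\epsilon)$ is non-decreasing in $\epsilon$. We write $\bar\beta_k=\beta_{k-1}(\epsilon)+\beta_k(\epsilon)+\beta_{k+1}(\epsilon)$ and $\bar A_k=A_{k-1}\cup A_k\cup A_{k+1}$.

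\begin{proof}[Proof of Theorem \ref{t:class}]
\emph{Step 1: \eqref{tail} is necessary in every dimension.} Suppose it fails. Choose $\epsilon_k\downarrow0$ such that $\sum2^{kd}\beta_k(\epsilon_k)=\infty$, with $k$ restricted to one parity. Let $-x_k$ attain the maximum in $\beta_k(\epsilon_k)$. The boxes $D_k=x_k+B_{\epsilon_k2^k}$ are disjoint and do not contain $0$. Put
\[
\psi_k(x)=\sum_yG_{D_k}(x,y)p(y,0).
\]
Then $\psi_k(x_k)=\beta_k(\epsilon_k)$ and $\psi_k-P\psi_k\le\one_{D_k}p(\cdot,0)$, so $\psi=\delta_0+\sum_{k\le n}\psi_k$ belongs to $\Psi_0$. Define $\eta\in Y$ by placing $2^{kd}$ particles at a point of $D_k$ where $\psi_k$ is maximal. Since $|D_k|=o(2^{kd})$, for every $K$
\[
\sum(\eta-K)\psi\ge-K+\sum_{k\le n}\big(2^{kd}-K|D_k|\big)\max\psi_k\longrightarrow\infty .
\]
By Lemma \ref{l:sand}, $\eta\notin Y_p$.

\emph{Step 2: \eqref{tail} implies a finite mean, and a finite variance if the mean is zero.} A step belonging to $A_k$, taken from $B_{\epsilon2^{k-1}}$, exits this box and lands in $\bar A_k$. Hence $\mathcal T(\epsilon2^{k-1})P(Z\in A_k)\le C2^{kd}\bar\beta_k$, and \eqref{tail} gives $E\mathcal T(\epsilon|Z|/4)<\infty$.

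Suppose the claim is false. Put $i=1$ if $E|Z|=\infty$, and $i=2$ if $EZ=0$ and $E|Z|^2=\infty$. Then
\[
\Theta(r)=E\big[|Z|^{i-1}(|Z|\wedge r)\big]\uparrow\infty,
\]
and $\Theta(r)/r$ is non-increasing. The walk leaves $B_r$ within $n$ steps with probability at most $Cn\Theta(r)/r^i$. For $i=1$ this is Markov's inequality for the step lengths truncated at $r$. For $i=2$, split each step according to whether its length exceeds $r$, centre both parts, and use Doob's inequality in $L^1$ and in $L^2$. Thus $\mathcal T(r)\ge cr^i/\Theta(r)$, and $|Z|^i/\Theta(|Z|)$ is integrable. This variable dominates $|Z|^{i-1}(|Z|\wedge r)/\Theta(r)$ for all $r$. The latter has mean $1$ and tends to $0$ as $r\to\infty$, a contradiction.

\emph{Step 3: the remaining conditions for $d\ge2$.} Suppose that $p$ has a finite non-zero mean, or that its support does not span $\R^d$. There is then a set $\Lambda$ of zero density in which the reversed walk from $0$ stays forever with positive probability. In the first case take a sublinear neighbourhood of a ray, by the law of large numbers. In the second take the span of the support. Let $D=\Lambda\cap B_n$ and $h_n=G_D(\cdot,0)/G_D(0,0)\le1$.

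We have $\sum h_n\to\infty$. Indeed, in the first case $G_D(0,0)$ is bounded and $\sum_xG_D(x,0)$ is the mean exit time of the reversed walk. In the second case the limit of $\sum h_n$ is the expected number of sites that the walk ever visits. Choose $\eta\in Y$ tending to infinity along $\Lambda$. Then $\sum\eta h_n/\sum h_n\to\infty$, so $\eta\notin Y_p$.

\emph{Step 4: cases in which \eqref{tail} is automatic.} We always have $\mathcal T(r)\le Cr^2$ for $r\ge1$, so $\beta_k(\epsilon)\le C4^k\max_{|y|\ge2^{k-1}}p(y)$. This proves the last assertion of the theorem. We also have
\[
\beta_k(\epsilon)\le\max_yG_{B_{2^k}}(0,y)\,P(|Z|\ge2^{k-1}).
\]
In $d=1$ the maximum is bounded when the mean is finite and non-zero, by transience. It is $O(2^k)$ when the mean is zero and the variance is finite, by \eqref{conc} and the exit estimate that follows it. In both cases \eqref{tail} holds.

\emph{Step 5: sufficiency.} Assume the stated conditions. Let $r=\epsilon2^{k-1}$ and let $\tau$ be the exit time from $B_r$. For large $k$ there is a bounded time $M$, independent of the walk, with
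\[
P^0(\tau\le M)\le2^{-d-2},\qquad\max_yP^0(Z_M=y)\le C2^{-kd}.
\]
In the centred case take $M=\lfloor\gamma r^2\rfloor$ with $\gamma$ small, and use Doob's inequality and \eqref{conc}. In the case of a drift on $\Z$ take $M$ uniform on $\{1,\dots,\lfloor\gamma r\rfloor\}$, and use Markov's inequality and transience.

Let $\psi=G_D(\cdot,0)$ and $a_k=\max_{A_k}\psi$. For $x\in A_k$ we have $\psi\le P\psi$ on $x+B_r$, so $\psi(x)\le E^0\psi(x+Z_{M\wedge\tau})$. We distinguish three cases: $M<\tau$, an exit to a point $y$ with $|y|\ge2^{k-1}$, and an exit to a point with $|y|<2^{k-1}$. In the last case $y-x\in\bar A_k$. This gives
\[
a_k\le C2^{-kd}\sum_{\bar A_k}\psi+2^{-d-2}\sum_{l\ge k-1}a_l+\bar\beta_k\sum\psi .
\]
Multiply by $2^{kd}$ and sum over large $k$. The middle terms add up to at most $\frac12\sum_l2^{ld}a_l$, which is finite because $\psi$ has finite support. Using \eqref{tail}, and $a_k\le\sum\psi$ for small $k$, we get $\sum_k2^{kd}a_k\le C\sum\psi$ with $C$ independent of $D$. After a translation, this yields
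\begin{equation}\label{HL}
\rho_z(\eta)\le C\sup_{r\ge1}r^{-d}\eta(z+B_r),\qquad z\in\Z^d .
\end{equation}
Hence $Y\subset Y_p$.
\end{proof}

\section{The forward and backward equations}\label{sec:kolm}

In this section $p$ is as in Theorem \ref{t:kolm} and has range $R$. We fix $\eta\in Y\subset Y_p$ and $T>0$, and constants may depend on them. We write $O(r^{-\infty})$ for a quantity that decays faster than any power of $r$.

\subsection{Preliminary estimates}

\begin{lemma}\label{l:dens}
There is $\bar\rho$ such that $\sup_{t\le T}P(\eta_t(B_r)>\bar\rho r^d)=O(r^{-\infty})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:dens}]
Let $d=1$. For $z\in B_{2r}$, the radii larger than $r$ contribute a bounded amount to \eqref{HL}, and the smaller radii involve only $\eta\one_{B_{3r}}$. By the Hardy--Littlewood inequality, for $K$ large at most $Cr/K$ sites of $B_{2r}$ have $\rho_z(\eta)>K$. So we can fix $K$ such that, for large $r$, each of $(r,2r]$ and $[-2r,-r)$ contains $R$ consecutive sites with $\rho_z(\eta)\le K$. A particle that goes from outside $B_{2r}$ into $B_r$ must jump from one of these $2R$ sites. Hence $\eta_t(B_r)\le\eta(B_{2r})+\sum J_T(z)$, the sum being over those sites, and Proposition \ref{p:main} applies.

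Let $d\ge2$. The support of $p$ generates a subgroup $H$ of finite index, and the walk is irreducible on each coset. Fix $z$ and let $D=B_{\lambda r}$. For $\lambda$ a large constant, $r$ large and $x\in B_r\cap(z+H)$,
\[
G_D(x,z)\ge\sum_{k\le r^2}P^x(Z_k=z)-\sup_{y\notin D}\sum_{k\le r^2}P^y(Z_k=z)\ge cr^{2-d}.
\]
Here we used the local limit theorem and the Gaussian bound $P^y(Z_k=z)\le Ck^{-d/2}e^{-c|y-z|^2/k}$. Since $\sum_xG_D(x,z)\le Cr^2$, \eqref{dual} gives
\[
cr^{2-d}\,\eta_t\big(B_r\cap(z+H)\big)\le CK'r^2+u^{K'}_{\eta_t}(z).
\]
Apply Proposition \ref{p:main} to one $z$ in each coset.
\end{proof}

For $\zeta\in X_f$, the processes started from $\zeta+\delta_x$ and $\zeta$ differ by one second class particle. The sequence of sites it visits is a $p$-walk, independent of $(\zeta_t)$ and of the unmarked atoms, because it only reads marks that $\zeta$ does not use. A \emph{chain} from $x_0$ to $x_k$ is a sequence of jumps $x_0\to x_1,\dots,x_{k-1}\to x_k$ of $(\eta_t)$ at increasing times in $[0,T]$.

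\begin{lemma}\label{l:trap}
Fix $z$. Uniformly over finite $\zeta\le\eta$, a second class particle added to $\zeta$ at $x$ visits $z$ by time $T$ with probability $O(|x|^{-\infty})$. If $d=1$, the probability of a chain from outside $B_n$ to $z$ is $O(n^{-\infty})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:trap}]
Let $\zeta\le\eta$, taking $\zeta=\eta$ for the statement on chains. Given $\epsilon>0$, choose an integer $K\ge\bar\rho/\epsilon$. Divide $(0,T]$ into $m$ windows of length at most $\epsilon/g(K)$. Call a site a \emph{trap} for a window if it has no atom of height at most $g(K)$ in the window and holds fewer than $K$ particles of $\zeta$ at its end. Without such an atom the occupation cannot pass from $K$ to $K-1$. So a trap holds fewer than $K$ particles throughout the window, and neither they nor the second class particle can leave it.

Let $r_i=2^{-i}n$ for $0\le i\le\ell=\lfloor\frac12\log_2n\rfloor$. By Lemma \ref{l:dens} and a binomial estimate, the following holds outside an event of probability $O(n^{-\infty})$: for every window and every $i$, at most $3\epsilon|B_{r_i}|$ sites of $B_{r_i}$ are not traps. We condition on trap sets with this property.

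Consider a particle or a chain going from outside $B_n$ to $z$, with $n$ large. Its $i$-th \emph{passage} runs from its first entrance into $B_{r_i}$ to its first entrance into $B_{r_{i+1}}$. All but at most $m$ passages take place within a single window, and such a passage makes no jump from a trap of that window.

If $d=1$ and $\epsilon$ is small in terms of $R$, both halves of $B_{r_i}\setminus B_{r_{i+1}}$ contain $R$ consecutive traps for each window. No passage can then take place within one window. As $\ell>m$ for large $n$, this proves the lemma for $d=1$.

Let $d\ge2$. Fix a window, and let $k=\lfloor\gamma r_i^2\rfloor$. If the $i$-th passage of the walk makes no jump from a trap, then either the walk moves more than $r_i/4$ in the first $k$ steps after entering $B_{r_i}$, or its position after these steps is a site of $B_{2r_i}$ that is not a trap. For $i\ge1$, Doob's inequality and \eqref{conc} bound the probability of this by
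\[
\delta=C\gamma+C\epsilon\gamma^{-d/2}.
\]
The windows containing the successive entrance times form a non-decreasing sequence, and there are at most $(\ell+2)^m$ such sequences. By the strong Markov property of the walk, the particle reaches $z$ with probability at most $(\ell+2)^m\delta^{\ell-m-1}$. Choosing $\gamma$ and then $\epsilon$ small makes $\delta$ as small as we wish, and $m$ does not depend on $n$. The lemma follows.
\end{proof}

\begin{lemma}\label{l:total}
In a system of $\nu\ge1$ particles, the total number $N_T$ of jumps up to time $T$ satisfies $\|N_T\|_4\le C\nu^5$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:total}]
The number $Q$ of jumps that empty a site is dominated by a Poisson variable with mean $\nu g(1)T$. Between two such jumps the occupied set can only grow, so a particle visits at most $\nu$ sites. Let each particle follow its own walk, and cut the walk into successive pieces that each visit $\nu+1$ distinct sites. The particle starts at most $Q+1$ pieces. By \eqref{range} and H\"older's inequality, its number of jumps has $L^4$ norm at most $\sum_{i\ge0}\|\tau_\nu\|_8P(Q\ge i)^{1/8}\le C\nu^4$.
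\end{proof}

\begin{proposition}\label{p:unif}
For each $z$, the series with non-negative terms
\[
e_n(t)=E\big[g(\eta^{n+1}_t(z))-g(\eta^n_t(z))\big]
\]
converges uniformly on compact subsets of $(0,T]$. If $d=1$, it converges uniformly on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:unif}]
Let $F_t=J^{n+1}_t(z)-J^n_t(z)$, so that $e_n(t)=\frac d{dt}EF_t$. Let $N_t\ge F_t$ be the number of transitions of the pair $(\eta^n,\eta^{n+1})$, which is the number of jumps of $\eta^{n+1}$. Multiplying all rates by $\lambda\ge1$ changes the law of the pair on $[0,t]$ by a density of at most $\lambda^{N_t}$. Hence $EF_{\lambda t}\le E[F_t\lambda^{N_t}]$. Differentiating at $\lambda=1$ and using Lemma \ref{l:total},
\begin{equation}\label{scale}
te_n(t)\le E[F_tN_t]\le Cn^{10d}P(F_t>0)^{1/2}.
\end{equation}
Add the $O(n^d)$ particles of $\eta^{n+1}-\eta^n$ one at a time, each as a second class particle. If $F_t>0$, one of them jumps from $z$. By Lemma \ref{l:trap}, $P(F_T>0)=O(n^{-\infty})$, which proves the first claim.

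Let $d=1$ and suppose $F_t>0$. Join two sites if their distance is at most $R$, and let $\Gamma$ be the component of $z$ in $\{x:J^{n+1}_t(x)>0\}$. Then $|\Gamma|\ge cn$ for large $n$. No particle enters $\Gamma$ by time $t$, so
\[
\eta^{n+1}_t(\Gamma)\le\eta(z+B_{R|\Gamma|})\le K|\Gamma|/2
\]
for an integer $K$ depending only on $\eta$, $z$ and $R$. A site of $\Gamma$ with no atom of height at most $g(K)$ in $[0,t]$ holds at least $K$ particles at time $t$. So at least half of the sites of $\Gamma$ have such an atom. There are at most $C^l$ connected sets of size $l$ containing $z$. Therefore, for small $t$ and large $n$,
\[
P(F_t>0)\le\sum_{l\ge cn}(2C)^l(g(K)t)^{l/2}\le(C't)^{cn/2}.
\]
Together with \eqref{scale}, this gives uniform convergence near $t=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:kolm}}

\begin{proof}[Proof of Theorem \ref{t:kolm}]
Theorems \ref{t:space} and \ref{t:class} give the Markov and martingale properties. Lemma \ref{l:dens} and the Borel--Cantelli lemma give $\eta_t\in Y$ a.s.

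Let $A$ be the set of sites within distance $R$ of the support of $f$. Let $\mathcal E_n$ be the event that $\eta_t$ and $\eta^n_t$ differ on $A$ for some $t\le T$, so that $P(\mathcal E_n)\to0$. For every $k$,
\[
E\big[g(\eta_t(z));\mathcal E_n\big]\le\sum_{i\ge k}e_i(t)+g(\|\eta^k\|)P(\mathcal E_n).
\]
Also $|Lf(\eta_t)-Lf(\eta_t^n)|\le4\|f\|_\infty\one_{\mathcal E_n}\sum_{z\in A}g(\eta_t(z))$. By Proposition \ref{p:unif},
\begin{equation}\label{lim}
\frac d{dt}S(t)f(\eta^n)=LS(t)f(\eta^n)=S(t)Lf(\eta^n)\longrightarrow S(t)Lf(\eta),
\end{equation}
locally uniformly on $(0,\infty)$, and on $[0,\infty)$ if $d=1$. Since $S(t)f(\eta^n)\to S(t)f(\eta)$, this proves the $C^1$ statements and \eqref{forward}.

For each $x$, $L_xS(t)f(\eta^n)\to L_xS(t)f(\eta)$. By Lemma \ref{l:comm} and Fatou's lemma,
\[
\sum_x|L_xS(t)f(\eta)|\le2\|f\|_\infty\sum_{z\in A}Eg(\eta_t(z))<\infty ,
\]
which completes the proof of i). In view of \eqref{lim}, the backward equation will follow from
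\begin{equation}\label{tight}
\lim_{r\to\infty}\sup_n\sum_{|x|>r}|L_xS(t)f(\eta^n)|=0 .
\end{equation}

Let $d=1$. For $x\ne z$, $V_t(x,z)$ vanishes unless there is a chain from $x$ to $z$, since every jump of $\eta^n$ is a jump of $\eta$. By Lemma \ref{l:comm}, for large $r$ the sum in \eqref{tight} is at most
\[
2\|f\|_\infty\sum_{z\in A}E\big[g(\eta_t(z));\text{ there is a chain from outside }B_r\text{ to }z\big].
\]
This tends to $0$ by Lemma \ref{l:trap} and the integrability of $g(\eta_t(z))$, proving ii).

For iii), compare both $\eta^n$ and $(\eta^n)^{x,y}$ with $\eta^n-\delta_x$. Lemma \ref{l:trap} gives $|L_xS(t)f(\eta^n)|\le g(\eta(x))\,O(|x|^{-\infty})$ uniformly in $n$, and \eqref{tight} follows.
\end{proof}

\section{A counterexample to the backward equation}\label{sec:fail}

We will arrange that, with high probability, each occupied site receives particles from farther away long before it would have jumped at its initial rate. The next lemma shows that such sites contribute little to $LS(t)f$.

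\begin{lemma}\label{l:first}
Let $\eta\in X_f$, $\eta(z)=0$ and $f(\zeta)=\one\{\zeta(z)\ge1\}$. Let $\sigma_x$ be the time of the first jump from $x$. For any set $\Lambda$ of occupied sites,
\[
\sum_{x\in\Lambda}\int_0^T|L_xS(t)f(\eta)|dt\le\sum_{x\in\Lambda}g(\eta(x))E^\eta\sigma_x+2g(1)T.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:first}]
Before $\sigma_x$, \eqref{avg} gives $V_t(x,x)=g(\eta(x))/g(\eta_t(x))$ and $V_t(x,y)=0$ for $y\ne x$. From then on, $\max_yV_t(x,y)\le\omega_x:=V_{\sigma_x-}(x,x)$. By compensation,
\[
E\omega_x=E\int_0^{\sigma_x}V_t(x,x)g(\eta_t(x))dt=g(\eta(x))E\sigma_x .
\]
Give a jump from $y$ at time $t$ the weight $\sum_{x\in\Lambda}V_{t-}(x,y)$, which is at most $1\wedge\sum_{x\in\Lambda}\omega_x$. By \eqref{comm} and compensation, the left side of the inequality is at most the expected total weight of the jumps that change $f$ during $[0,T]$. These jumps alternately fill and empty $z$, and emptying $z$ requires an atom of height at most $g(1)$. Bound the weight of the first jump by $\sum_\Lambda\omega_x$. The expected number of the others is at most $2g(1)T$.
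\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
In this proof, balls are open Euclidean balls intersected with $\Z^d$. Fix a small $\lambda>0$, and then a large $j_0$. For $j\ge j_0$ put
\[
M_j=\lceil j\log j\rceil,\qquad c_{j_0}=0,\qquad c_{j+1}=c_j+\lceil\lambda j\log j\rceil .
\]
Let $D_j$ be the union of the balls of radius $j$ centred at $ie_1$, $c_j\le i\le c_{j+1}$. Define $\eta(x)=\max\{M_j:x\in D_j\}$, and $\eta(x)=0$ outside $\bigcup_jD_j$. We have $|D_j|\le Cj^d\log j$, and $c_j\asymp j^2\log j$ as $j\to\infty$. Since $d\ge2$, for large $j$
\[
\eta(B_{c_j})\le\sum_{i\le j}M_i|D_i|\le Cj^{d+2}\log^2j\le Cc_j^d ,
\]
so $\eta\in Y$. With $\alpha=4d+12$, define
\[
g(n)=\prod_{j\ge j_0:\,M_j<n}j^\alpha,\qquad n\ge1 .
\]
Then $g(1)=g(M_{j_0})=1$ and $g(M_j+1)=j^\alpha g(M_j)$. Since $j!\le e^{M_j}$, we have $g(n)\le e^{\alpha n}$.

We claim that if $\eta(x)=M_j$ and $D_j\subset B_n$, then
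\begin{equation}\label{early}
g(M_j)E^{\eta^n}\sigma_x\le j^{-d-3}.
\end{equation}
Let $B'\subset D_j\cap D_{j+1}$ be the ball of radius $j$ centred at $c_{j+1}e_1$. The site $x$ lies in one of the balls that form $D_j$. A simple random walk from $x$ reaches the concentric ball of radius $j/2$ before leaving that ball with probability at least $c/j$ \cite[\S6.3]{LL}. From such a half ball it reaches the next one, centred at distance at most $j$, before leaving $D_j$ with probability at least $\gamma=\gamma(d)>0$, by the invariance principle. At most $\lambda\log j+2$ such moves bring it to the half ball of $B'$, after which it spends on average at least $cj^2$ steps in $B'$. Choose $\lambda$ so that $\gamma^{\lambda\log j}\ge j^{-1/4}$. Using symmetry and $G_{D_j}(x,x)\le C\log j$, we get
\begin{equation}\label{hit}
\sum_{y\in B'}P^y(\text{hit $x$ before leaving }D_j)=\frac{\sum_{y\in B'}G_{D_j}(x,y)}{G_{D_j}(x,x)}\ge\frac{cj^{3/4}}{\log j}\ge\sqrt j .
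\end{equation}

By attractiveness, $\sigma_x$ is at most its value for the process started from $M_j\one_{D_j}+\one_{B'}$, with particles removed on leaving $D_j$. Let $s=j^{-\alpha/2}/g(M_j)$. Except with probability $|D_j|j^{-\alpha/2}$, there is no atom of height at most $g(M_j)$ in $D_j$ up to time $s$. If these atoms are deleted, only the $|B'|$ extra particles move. They follow independent walks, with total jump rate at least $(j^\alpha-1)g(M_j)$ until all have left $D_j$, and they make on average at most $Cj^{d+2}$ jumps. By Markov's inequality and \eqref{hit},
\[
P(\sigma_x>s)\le|D_j|j^{-\alpha/2}+Cj^{d+2-\alpha/2}+e^{-\sqrt j}\le Cj^{-d-4}.
\]
Until $\sigma_x$ the rate at $x$ is at least $g(M_j)$, so $g(M_j)E\sigma_x\le g(M_j)s+P(\sigma_x>s)$. This proves \eqref{early} for $j_0$ large.

Take $z=-j_0e_1$, which is empty, $f$ as in Lemma \ref{l:first}, and $T=1/(20d)$. Apply the lemma to $\eta^n$ and a fixed finite $\Lambda$. Let $n\to\infty$, and then let $\Lambda$ increase to the set of occupied sites. Empty sites contribute nothing, so by \eqref{early}
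\[
\int_0^T\sum_x|L_xS(t)f(\eta)|dt\le\sum_{j\ge j_0}|D_j|j^{-d-3}+2T=2T+o(1)\qquad\text{as }j_0\to\infty .
\]
On the other hand, the site $z+e_1$ holds $M_{j_0}$ particles. By \eqref{early} it jumps before time $T$ with probability $1-o(1)$, and its first jump goes to $z$ with probability $1/(2d)$. The site $z$ then stays occupied, unless it has an atom of height at most $1$ before time $T$. Hence
\[
S(T)f(\eta)-f(\eta)\ge\frac1{2d}-T-o(1)=9T-o(1),
\]
and the theorem follows for $j_0$ large.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item For jumps of unbounded range we have obtained only the integrated forward equation. Do \eqref{forward} and \eqref{backward} hold on $Y$ for $t>0$ and $d=1$, under the moment conditions of Theorem \ref{t:class}?
\item For simple random walk in $d\ge2$, the backward equation holds on $Y$ at positive times for polynomial rates, and fails for some exponentially bounded rates. What is the critical growth?
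\item The space $Y_p$ is optimal if one asks for all rates at once. For a single given $g$, which configurations outside $Y_p$ do not explode?
\end{enumerate}

\small
\begin{thebibliography}{99}
\bibitem{A} E. Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.} 10 (1982), 525--547.
\bibitem{AAJ} E. Andjel, I. Armend\'ariz and M. Jara. Zero-range processes with rapidly growing rates. \emph{Electron. J. Probab.} 26 (2021); arXiv:2004.12410.
\bibitem{BRSS} M. Bal\'azs, F. Rassoul-Agha, T. Sepp\"al\"ainen and S. Sethuraman. Existence of the zero range process and a deposition model with superlinear growth rates. \emph{Ann. Probab.} 35 (2007), 1201--1249.
\bibitem{BP} A. Bou-Rabee and C. Panagiotis. Sharpness and critical scaling of parking. arXiv:2609.02820.
\bibitem{BPS} A. Bou-Rabee, Y. Peres and E. Sava-Huss. Divisible sandpiles via random walks in random scenery. arXiv:2604.13968.
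\bibitem{B} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.
\bibitem{DLS} M. Damron, H. Lyu and D. Sivakoff. Stretched exponential decay for subcritical parking times on $\Z^d$. arXiv:2008.05072.
\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{DF} P. Diaconis and W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.
\bibitem{E} C. G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.
\bibitem{HC} Y.-C. Ho and X.-R. Cao. \emph{Perturbation Analysis of Discrete Event Dynamic Systems}. Kluwer, 1991.
\bibitem{H} R. Holley. A class of interactions in an infinite particle system. \emph{Adv. Math.} 5 (1970), 291--309.
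\bibitem{LBG} G. F. Lawler, M. Bramson and D. Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} 20 (1992), 2117--2140.
\bibitem{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LP} L. Levine and Y. Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} 30 (2009), 1--27.
\bibitem{L} T. M. Liggett. An infinite particle system with zero range interactions. \emph{Ann. Probab.} 1 (1973), 240--253.
\bibitem{S} F. Spitzer. Interaction of Markov processes. \emph{Adv. Math.} 5 (1970), 246--290.
\end{thebibliography}

\end{document}
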